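\documentclass[11pt,letterpaper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Cmax}{C_{\max}}
\setkomafont{disposition}{\normalfont\bfseries}
\setkomafont{title}{\normalfont\LARGE\bfseries}

\title{One Schedule Suffices: A Simple 39/14-Approximation for Moldable Precedence Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider moldable jobs that must be scheduled on identical processors, without preemption and subject to precedence constraints, so as to minimise the makespan.
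For monotone jobs whose work is convex in their duration, Jansen and Ohnesorge recently gave a $2.802671$-approximation.
Their proof averages over $65536$ schedules, with parameters that are found numerically and certified by a program.
We give a short proof of their theorem that can be checked by hand and yields the smaller factor $39/14<2.786$.
The algorithm builds one schedule, by the same rule for every number of processors: a linear program assigns a budget to each job, and the job takes the fewest processors with which it can finish within that budget.
\end{abstract}

{\small\noindent\textbf{Keywords.} Moldable jobs, precedence constraints, makespan, approximation algorithms.}

\section{Introduction}\label{sec:introduction}

A moldable job can run on any number of processors, but the number must be fixed when the job starts.
If few processors are free at the moment the job becomes ready, the scheduler faces a choice.
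Starting at once makes the job slow and delays its successors, while waiting for more processors leaves the free ones unused.
Which option is better depends on how soon the running jobs will end.
We show that a scheduler which uses this information has both a better guarantee and a simpler analysis than the known algorithms that fix all allocations in advance.

\begin{definition}[Moldable Precedence Scheduling]
We are given $m$ identical processors, a set $J$ of jobs, an acyclic set of arcs $E\subseteq J\times J$, and, for each job $j$, a table of positive rational durations $t_j(1),\ldots,t_j(m)$.
A schedule gives each job $j$ an allocation $p_j\in\{1,\ldots,m\}$ and a start time $S_j\ge0$.
The job then holds $p_j$ processors during $[S_j,C_j)$, where $C_j=S_j+t_j(p_j)$.
No more than $m$ processors may be held at once, and each arc $(i,j)\in E$ requires $C_i\le S_j$.
We seek a schedule of minimum makespan $\Cmax=\max_jC_j$ and denote this minimum by $\OPT$.
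\end{definition}

The \emph{work} of job $j$ on $p$ processors is $p\,t_j(p)$.
Jobs are assumed to be \emph{monotone}: as $p$ grows, the duration does not increase and the work does not decrease.
They are also assumed to be \emph{convex}: if only the smallest allocation for each duration is kept, work is a convex function of duration.
Definition~\ref{def:frontier} makes this precise.

\paragraph{Our Result.}
The main theorem of Jansen and Ohnesorge~\cite{JO26} gives a deterministic polynomial-time $2.802671$-approximation in this model for every $m$.
We prove it with a slightly better constant.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given monotone convex jobs with any precedence constraints and any number of processors, returns a schedule with
\[
  \Cmax\le\frac{39}{14}\,\OPT<2.786\,\OPT.
\]
\end{theorem}

The algorithm places the jobs one at a time and aims to keep $4/5$ of the processors busy.
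Any shortfall from this target is paid for by a job that is waiting or running at that moment, out of a budget obtained from a linear program (LP).
At the target load, a unit of work takes time $5/(4m)$, but the budget provides $3/(2m)$ per unit of LP work.
A job that needs few processors never waits while the load is below target, so it can spend the surplus on rounding its allocation up.
A job that needs many processors loses little by rounding down, so it can spend the surplus on waiting.
No job has to pay for both.

The standard approach to the problem has two phases.
It first chooses all allocations and caps them at a fraction of $m$, and then applies Graham's list scheduling~\cite{Gra66}.
For monotone jobs, this approach gave the factor $3+\sqrt5$ of Lep\`ere, Trystram, and Woeginger~\cite{LTW02} and the factor $4.7306$ of Jansen and Zhang~\cite{JZ06}.
Jansen and Zhang~\cite{JZ12} reached $3.292$ for concave speedup, a special case of our model, and Chen and Chu~\cite{CC13} reached $2+\sqrt2$ for all monotone convex jobs.
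Chen~\cite{Che26} lowered these two factors to $2.974$ and $3.017$, respectively.

\paragraph{Closest Earlier Work.}
Jansen and Ohnesorge~\cite{JO26} also follow the two-phase approach.
They run it with $65536$ pairs of a rounding threshold and a cap.
Their analysis bounds the average rounded work by means of an envelope function, transfers this bound to a differently weighted average of the makespans, and verifies the resulting conditions by exact computer arithmetic.
The case $m\le5$ is treated by separate algorithms.
None of these steps is needed here.

We do reuse several ideas, and prove what we need of them.
The LP is that of Jansen and Zhang~\cite{JZ12}, in the form used in~\cite{JO26}.
Lemma~\ref{lem:path} adapts Graham's path argument and, as in~\cite{JO26}, charges only the work outside the path.
Rounding up only when the slower duration is too large compared with the LP duration is due independently to Chen~\cite{Che26} and to Jansen and Ohnesorge.
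The work estimate in Case~2 of Lemma~\ref{lem:allocation} is one point of the time--work tradeoff studied by Chen.
Looking ahead to the times at which processors become free is the idea of the earliest-completion-time rule of Wang and Cheng~\cite{WC92}, and taking the fewest processors that meet a deadline is standard for independent jobs~\cite{MRT07}.
The new ingredients are the budget rule, which replaces the cap, and the bound on waiting in Case~3 of Lemma~\ref{lem:allocation}.

\paragraph{Organisation.}
Section~\ref{sec:algorithm} describes the LP and the placement rule.
Section~\ref{sec:analysis} proves three lemmas about them, from which Section~\ref{sec:guarantee} derives Theorem~\ref{thm:main}.

\section{The Algorithm}\label{sec:algorithm}

Assume $J\ne\emptyset$, and write $(z)_+=\max\{z,0\}$.
Following~\cite{JO26}, call an allocation $p$ of job $j$ \emph{retained} if $p=1$ or $t_j(p)<t_j(p-1)$, and let $\mathcal A_j$ be the set of these allocations.

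\begin{definition}[Convex Job]\label{def:frontier}
Let $F_j$ be the function on $[t_j(m),t_j(1)]$ that has the value $p\,t_j(p)$ at $t_j(p)$ for every $p\in\mathcal A_j$ and is linear between consecutive such durations.
Job $j$ is \emph{convex} if $F_j$ is a convex function.
\end{definition}

The LP chooses weights $\theta_{j,p}\ge0$ on the retained allocations of each job.
They determine a fractional duration $d_j$ and a fractional work $w_j$, and $c_j$ stands for a completion time:
\begin{equation}\label{eq:lp}
\begin{aligned}
  \min\quad & T\\
  \text{s.t.}\quad
  & \sum_{p\in\mathcal A_j}\theta_{j,p}=1,\quad
    d_j=\sum_{p\in\mathcal A_j}\theta_{j,p}\,t_j(p),\quad
    w_j=\sum_{p\in\mathcal A_j}\theta_{j,p}\,p\,t_j(p) && (j\in J),\\
  & d_j\le c_j\le T && (j\in J),\\
  & c_i+d_j\le c_j && ((i,j)\in E),\\
  & \sum_{j\in J}w_j\le mT.
\end{aligned}
\end{equation}
Fix an optimal solution.
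Define the \emph{target load} $Q$, the \emph{normalised work} $a_j$, and the \emph{budget} $B_j$ by
\begin{equation}\label{eq:constants}
  Q=\frac{4m}5,\qquad a_j=\frac{w_j}m,\qquad B_j=\frac97\,d_j+\frac32\,a_j.
\end{equation}

\subsection{Placing Jobs within Their Budgets}\label{sec:placing}

Jobs are placed in nondecreasing order of start time.
A job is \emph{ready} at time $x$ if all its predecessors have been placed and complete by time $x$.
Each iteration selects a job $j$ together with a time $\sigma_j$ at which $j$ is ready and by which all previously placed jobs have started.

For $x\ge\sigma_j$, let $\ell_j(x)$ be the number of processors held at time $x$ by the jobs placed before $j$.
Since these jobs have all started, $\ell_j$ is a nonincreasing step function that is eventually zero.
The earliest time at which $j$ can start on $p$ processors is therefore
\[
  S_j(p)=\min\{x\ge\sigma_j:\ell_j(x)\le m-p\}.
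\]
We measure the shortfall from the target load up to time $y\ge\sigma_j$ by the \emph{underload}
\[
  G_j(y)=\int_{\sigma_j}^{y}\left(1-\frac{\ell_j(x)}Q\right)_+dx;
\]
see Figure~\ref{fig:underload}.
The integrand lies in $[0,1]$ and is eventually one.
Thus $G_j$ is continuous, nondecreasing, and unbounded, with $G_j(\sigma_j)=0$ and
\begin{equation}\label{eq:lipschitz}
  G_j(y+h)\le G_j(y)+h\qquad\text{for }h\ge0.
\end{equation}
Job $j$ receives the smallest allocation $p$ for which the underload up to its completion is within budget:
\begin{equation}\label{eq:budget}
  G_j\bigl(S_j(p)+t_j(p)\bigr)\le B_j.
\end{equation}
Lemma~\ref{lem:allocation} shows that such an allocation exists.
Algorithm~\ref{alg:budget} states the whole procedure.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.34cm,font=\small]
  \fill[gray!25] (2,8)--(2,7)--(4,7)--(4,5)--(6,5)--(6,2)--(8,2)--(8,8)--cycle;
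  \draw[->] (0,0)--(10.5,0) node[right] {time};
  \draw[->] (0,0)--(0,11.3) node[above] {processors};
  \draw[gray] (0,10)--(10,10);
  \draw[densely dashed] (0,8)--(10,8);
  \node[left] at (0,10) {$m$};
  \node[left] at (0,8) {$Q$};
  \draw[very thick] (0,9)--(2,9)--(2,7)--(4,7)--(4,5)--(6,5)--(6,2)--(9,2)--(9,0);
  \node[below] at (3,7) {$\ell_j$};
  \draw[thick] (4,6) rectangle (8,10);
  \node at (6,9) {job $j$};
  \draw[dotted] (4,0)--(4,5);
  \draw[dotted] (8,0)--(8,6);
  \node[below] at (0,0) {$\sigma_j$};
  \node[below] at (4,0) {$S_j(p)$};
  \node[below] at (8,0) {$S_j(p)+t_j(p)$};
\end{tikzpicture}
\caption{Trying $p=4$ for job $j$ on $m=10$ processors.
The staircase is the load of the jobs placed earlier.
The shaded area, divided by $Q$, is the left-hand side of~\eqref{eq:budget}.}
\label{fig:underload}
\end{figure}

\begin{algorithm}[H]
\caption{Budgeted Placement}\label{alg:budget}
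\begin{algorithmic}[1]
  \State Solve the LP~\eqref{eq:lp}, compute the budgets~\eqref{eq:constants}, and set $\sigma\gets0$.
  \While{some job is unplaced}
    \State Advance $\sigma$ to the earliest time $x\ge\sigma$ at which an unplaced job is ready.
    \State Let $j$ be the first such job in input order, and set $\sigma_j\gets\sigma$.
    \State Let $p_j$ be the smallest $p\in\{1,\ldots,m\}$ that satisfies~\eqref{eq:budget}.
    \State Place $j$ on $p_j$ processors with start time $S_j=S_j(p_j)$, and set $\sigma\gets S_j$.
  \EndWhile
\end{algorithmic}
\end{algorithm}

Since $E$ is acyclic, some unplaced job always has all its predecessors placed, so $\sigma$ can be advanced as required.
The schedule is feasible: the predecessors of $j$ complete by $\sigma_j\le S_j$, and $\ell_j(x)+p_j\le m$ for all $x\ge S_j$.

\section{Analysis}\label{sec:analysis}

We first record the properties of the LP solution.
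We then bound the makespan by a sum with one term per job, and finally show that the budget rule controls each term.

\begin{lemma}\label{lem:lp}
The optimal solution of~\eqref{eq:lp} satisfies $T\le\OPT$, $\sum_{j\in J}a_j\le T$, and $\sum_{j\in P}d_j\le T$ for every directed path $P$.
Moreover, $a_j\le d_j$ and $F_j(d_j)\le w_j$ for every job $j$.
\end{lemma}

\begin{proof}
In an optimal schedule, lower each allocation to the retained allocation with the same duration.
These allocations and the completion times form an LP solution of value $\OPT$, because the total work is at most $m\OPT$.
The bound on $\sum_ja_j$ is the last LP constraint, and the path bound follows by chaining the constraints on the $c_j$ along $P$.
Finally, $w_j\le md_j$ because every allocation is at most $m$, and $F_j(d_j)\le w_j$ is Jensen's inequality.
\end{proof}

The next lemma holds however the allocations $p_j$ are chosen in Algorithm~\ref{alg:budget}.

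\begin{lemma}\label{lem:path}
Some directed path $P$, possibly a single job, satisfies
\begin{equation}\label{eq:path}
  \Cmax\le\sum_{j\in P}G_j(C_j)
  +\sum_{j\notin P}\left(G_j(S_j)+\frac{p_j\,t_j(p_j)}Q\right).
\end{equation}
\end{lemma}

\begin{proof}
Build $P$ from its end.
Begin with a job that completes at $\Cmax$ and, while the current job has predecessors, prepend an immediate predecessor that completes last.
Put $I_j=[\sigma_j,C_j)$ for $j\in P$ and $I_j=[\sigma_j,S_j)$ for $j\notin P$.
Let $\bar\ell(x)$ be the number of processors held at time $x$ by jobs outside $P$ in the final schedule.
We claim that for every $x\in[0,\Cmax)$ there is a job $j$ with
\[
  x\in I_j\qquad\text{and}\qquad\ell_j(x)\le\bar\ell(x).
\]

If a job of $P$ runs at time $x$, take it as $j$.
No other job of $P$ runs at $x$, and $\ell_j$ does not count $j$ itself, so the claim holds.

Otherwise, let $k$ be the first job of $P$ with $S_k>x$.
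By the construction of $P$, all predecessors of $k$ complete by time $x$.
Among all jobs that start after $x$, let $j$ be the one placed first.
The jobs placed before $j$ are exactly those that start by time $x$.
So when the iteration of $j$ begins, we have $\sigma\le x$, and $k$ is unplaced and ready at $x$.
Hence $\sigma_j\le x<S_j$.
Also $\ell_j(x)\le\bar\ell(x)$, as no job of $P$ runs at $x$.

By the claim, every $x\in[0,\Cmax)$ satisfies
\[
  1\le\sum_{j:\,x\in I_j}\left(1-\frac{\ell_j(x)}Q\right)_++\frac{\bar\ell(x)}Q.
\]
Integrating over $[0,\Cmax)$ gives~\eqref{eq:path}.
\end{proof}

The terms of the first sum in~\eqref{eq:path} are bounded directly by~\eqref{eq:budget}.
It remains to show that the budget can always be met, and to bound the terms of the second sum.

\begin{lemma}\label{lem:allocation}
Whenever a job $j$ is selected, some allocation satisfies~\eqref{eq:budget}.
The smallest such allocation $p$ also satisfies
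\begin{equation}\label{eq:offpath}
  G_j\bigl(S_j(p)\bigr)+\frac{p\,t_j(p)}Q\le\frac32\,a_j.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$.
Call an allocation \emph{good} if it satisfies both~\eqref{eq:budget} and~\eqref{eq:offpath}.
The left-hand side of~\eqref{eq:offpath} is nondecreasing in $p$, so it suffices to find one good allocation.

Call $p$ \emph{thin} if $p-1\le m/5$.
For thin $p$ and $\sigma\le x<S(p)$, we have $\ell(x)\ge m-p+1\ge Q$, and hence $G(S(p))=0$.
By~\eqref{eq:lipschitz} and $w/Q=5a/4$, it follows that
\begin{equation}\label{eq:thin}
  \text{a thin allocation $p$ is good if}\quad t(p)\le B\quad\text{and}\quad p\,t(p)\le\tfrac65\,w.
\end{equation}

If $d=t(1)$, then $t(1)\le B$ and $t(1)=F(d)\le w$, so $p=1$ is good.
Otherwise, there are consecutive retained allocations $s<f$ with $t(s)>d\ge t(f)$.
Choose the unit of time so that $t(s)=1$.
No allocation strictly between $s$ and $f$ is retained, so $t(f-1)=1$, and monotonicity of work gives $f\,t(f)\ge f-1\ge s$.
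With $\lambda=(1-d)/(1-t(f))\in(0,1]$, we obtain
\begin{equation}\label{eq:adjacent}
  d\ge t(f)\ge1-\frac1f,\qquad
  w\ge F(d)=(1-\lambda)s+\lambda f\,t(f)\ge s.
\end{equation}
In particular, every allocation $p\le s$ has work at most $s\,t(s)=s\le w$.

\medskip
\noindent\emph{Case 1: $s$ is thin and $B\ge1$.}
Then $s$ is good by~\eqref{eq:thin}.

\medskip
\noindent\emph{Case 2: $s$ is thin and $B<1$.}
We show that~\eqref{eq:thin} applies to $f$.
Certainly $t(f)\le d\le B$.
By~\eqref{eq:adjacent},
\[
  1>B\ge\frac97\left(1-\frac1f\right)+\frac3{2m},
  \qquad\text{so}\qquad 2m(9-2f)>21f.
\]
Thus $f$ is $2$, $3$, or $4$, and $m$ is at least $5$, $11$, or $43$, respectively.
In each case $f$ is thin.

To bound its work, write $f\,t(f)=f-v$, where $0<v\le1$.
From $B<1$ we get $d<7/9$, so $\lambda=f(1-d)/v>2f/(9v)$.
Using $s\ge1$ in~\eqref{eq:adjacent} gives
\[
  w\ge1+\lambda(f-v-1)\ge1+\frac{2f(f-v-1)}{9v},
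\]
and therefore
\[
  18w-15f\,t(f)\ge\frac{4f(f-1)}v+15v-19f+18.
\]
For $f=2$, the right-hand side is $8/v+15v-20\ge2\sqrt{120}-20>0$.
For $f=3$ and $f=4$, it decreases in $v$ on $(0,1]$, and its values at $v=1$ are $0$ and $5$.
Hence $f\,t(f)\le\frac65w$, and $f$ is good.

\medskip
\noindent\emph{Case 3: $s$ is not thin.}
We set aside $a/4$ of the budget for waiting.
Let $z$ be a time with $G(z)=a/4$, and let
\[
  D=B-\frac a4=\frac97\,d+\frac54\,a
\]
be the rest of the budget.
As $s>1+m/5$, we have $f\ge3$, and~\eqref{eq:adjacent} gives $d\ge2/3$ and $a>1/5$.
Together with $d\ge a$, this yields
\begin{equation}\label{eq:remainder}
  D>\frac67+\frac14>1=t(s)\qquad\text{and}\qquad D\ge\frac52\,a.
\end{equation}
An allocation $p\le s$ is good if
\begin{equation}\label{eq:window}
  S(p)\le z\qquad\text{and}\qquad S(p)+t(p)\le z+D.
\end{equation}
Indeed, the left-hand side of~\eqref{eq:budget} is then at most $G(z)+D=B$, and that of~\eqref{eq:offpath} is at most $a/4+w/Q=3a/2$.

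Suppose that no $p\le s$ satisfies~\eqref{eq:window}.
We show that too few processors are then free before time $z$ for the underload to reach $a/4$.
Since $t(s)<D$, we must have $S(s)>z$.
So at any time $x\in[\sigma,z]$, the number $q=m-\ell(x)$ of free processors is less than $s$.
If $q\ge1$, then $S(q)\le x\le z$, and the failure of~\eqref{eq:window} for $q$ gives
\[
  z+D<S(q)+t(q)\le x+\frac wq.
\]
Thus $q<w/(z+D-x)$, which is also true if $q=0$.
Consequently,
\[
  4\left(1-\frac{\ell(x)}Q\right)=\frac{5q}m-1<\frac{5a}{z+D-x}-1.
\]
Integrate the positive parts over $[\sigma,z]$ and substitute $u=z+D-x$.
By~\eqref{eq:remainder} and $\ln2<0.7$,
\[
  a=4G(z)\le\int_D^\infty\left(\frac{5a}u-1\right)_+du
  \le\int_{5a/2}^{5a}\left(\frac{5a}u-1\right)du
  =\left(5\ln2-\frac52\right)a<a.
\]
This contradiction shows that some $p\le s$ is good.
\end{proof}

\section{The Approximation Guarantee and Running Time}\label{sec:guarantee}

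\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:allocation}, Algorithm~\ref{alg:budget} places every job, and Section~\ref{sec:placing} shows that its schedule is feasible.
Take the path $P$ from Lemma~\ref{lem:path}.
Apply~\eqref{eq:budget} to the jobs on $P$ and~\eqref{eq:offpath} to all other jobs.
With Lemma~\ref{lem:lp}, this gives
\[
  \Cmax\le\sum_{j\in P}B_j+\frac32\sum_{j\notin P}a_j
  =\frac97\sum_{j\in P}d_j+\frac32\sum_{j\in J}a_j
  \le\left(\frac97+\frac32\right)T
  \le\frac{39}{14}\,\OPT.
\]

For the running time, recall that the input lists all $m|J|$ durations.
The LP~\eqref{eq:lp} can therefore be solved exactly in polynomial time.
Each of the $|J|$ iterations tests at most $m$ allocations, and each test integrates a step function with at most $|J|$ pieces.
Every time $\sigma_j$ or $S_j(p)$ is zero or the completion time of an earlier job, and so, by induction, a sum of at most $|J|$ input durations.
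All tests are thus comparisons of rational numbers of polynomial length, and the algorithm runs in deterministic polynomial time.
\end{proof}

\section{Declaration of Generative AI Use}
The algorithm, the proofs, and the text of this paper were produced by an AI model.
No step of the proof relies on a computer calculation.

\end{document}
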